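\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title{Embedding induced trees with a submodular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gir\~ao and Hurley proved an induced analogue of the Friedman--Pippenger
theorem: a locally sparse graph of large minimum degree, whose maximum degree
is not too large, contains all small bounded degree trees as induced subgraphs.
We give a deterministic proof, about a page long, that rests on a single
submodular function. It needs no bound on the maximum degree, and it removes a
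factor from the sparsity hypothesis, as they conjectured possible.
We also raise the permitted local average degree from $12/5$ to any constant
below $4$.
\end{abstract}

\maketitle

\section{Background}
A recurring lesson of extremal graph theory is that a graph whose small sets
expand must contain large sparse subgraphs. For paths this goes back to
P\'osa's work on random graphs \cite{Posa}, and it lies behind Beck's linear
bound on their size Ramsey numbers \cite{Beck}. For trees the basic result is
the following, in which $N(X)$ denotes the union of the neighbourhoods of the
vertices of $X$.

\begin{theorem}[Friedman--Pippenger \cite{FP}]\label{thm:FP}
If $|N(X)|\geq(\Delta+1)|X|$ for every set $X$ of at most $2n-2$ vertices of a
graph $G$, then every $n$-vertex tree of maximum degree at most $\Delta$ is a
subgraph of $G$.
\end{theorem}

Its proof grows the tree leaf by leaf while maintaining a Hall-type invariant.
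This method was sharpened by Haxell \cite{Haxell}, and has since served to find
spanning trees in random graphs \cite{Montgomery} and long subdivisions in
expanders \cite{DKN}.

For \emph{induced} trees expansion is not enough, as complete graphs show.
Gir\~ao and Hurley \cite[Theorem 1.3]{GH} obtained an induced counterpart by
excluding small dense subgraphs.

\begin{theorem}[Gir\~ao--Hurley]\label{thm:GH}
Suppose that all degrees of $G$ lie between $10^7\Delta$ and
$\exp(\Delta/10^9)$, and that no subgraph of $G$ with at most
$(10^7\Delta+1)n$ vertices has average degree above $12/5$. Then every
$n$-vertex tree of maximum degree at most $\Delta$ is an induced subgraph
of $G$.
\end{theorem}

They used this to find induced bounded degree trees of linear order in sparse
random graphs, and to show that such trees have linear induced size Ramsey
numbers (the latter was proved independently by Hunter and Sudakov \cite{HS}).
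Their proof reserves neighbours in advance for endangered vertices. It controls
the set of these vertices through a bootstrap percolation, records the
reservations in oriented structures called escape-ways, and builds them with
McDiarmid's inequality and the Lov\'asz Local Lemma. Javadi, Kohayakawa and
Miralaei \cite{JKM} recently adapted this strategy, including the Local Lemma
step, to long subdivisions. We know of no other proof of Theorem~\ref{thm:GH}.

We show that none of this machinery is needed. With a suitable invariant, an
argument in the style of Friedman and Pippenger gives the following directly.

\begin{theorem}\label{thm:main}
Suppose that $G$ has minimum degree at least $12\Delta$, and that no subgraph
of $G$ with at most $8n$ vertices has average degree above $3$. Then every tree
with at most $n$ vertices and maximum degree at most $\Delta$ is an induced
subgraph of $G$.
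\end{theorem}

Each hypothesis here is weaker than the corresponding one in
Theorem~\ref{thm:GH}. The maximum degree condition has gone, and the order of
the subgraphs required to be sparse no longer depends on $\Delta$. Both
improvements were predicted in \cite{GH}. As there, the embedding is online,
and the edges of the tree can be confined to a given subgraph of large minimum
degree (Theorem~\ref{thm:game}).

The whole proof is in Section~\ref{sec:machinery}, and it quotes no other
result. We add two supplements, on which it does not depend.

\subsection{Denser Host Graphs}
Gir\~ao and Hurley also asked whether the constant $12/5$ can be increased.
With a more careful choice of root, our argument reaches every constant
below~$4$.

\begin{theorem}\label{thm:four}
Let $0<\eps\leq1$. Theorem~\ref{thm:main} remains true with $12\Delta$, $8n$
and $3$ replaced by $16\Delta/\eps$, $8n/\eps$ and $4-\eps$ respectively.
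\end{theorem}

\subsection{Efficient Embeddings}
The proof of Theorem~\ref{thm:FP} does not supply a fast algorithm.
Dellamonica and Kohayakawa \cite{DK} found one under a stronger hypothesis,
using the online matchings of Aggarwal et al.\ \cite{ABCRSS}. The method of
\cite{GH} descends from the latter work and is also algorithmic. This feature
is not lost in our approach: the hypotheses below still follow from those of
Theorem~\ref{thm:GH}.

\begin{theorem}\label{thm:alg}
Suppose that $G$ has minimum degree at least $1000\Delta$, and that no subgraph
of $G$ with at most $20(n+\Delta)$ vertices has average degree above $12/5$.
Then the induced trees of Theorem~\ref{thm:main} can be found by a
deterministic online algorithm in time polynomial in $|G|$.
\end{theorem}

\subsection*{Notation}
Graphs are finite, simple and non-empty, $|G|$ is the order of $G$, and
$\Delta$ and $n$ are positive integers. We write $e(W)$ for the number of edges
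of $G$ inside $W$, and $e(X,Z)$ for the number between disjoint sets $X$ and
$Z$. The closed neighbourhood of $x$ in a graph $J$ is $N_J[x]$. The indicator
of a statement $P$ is $\ind[P]$.

\section{Proof Overview}
We work with a graph $G$ and a spanning subgraph $J$. The tree will use edges
of $J$ and be induced in $G$. For Theorem~\ref{thm:main} one takes $J=G$.

\subsection*{The Game}
We play essentially the game of \cite{GH}. We begin by choosing a root. In each
round an adversary points to a vertex $v$ of the current rooted tree
$S\subset J$ that has fewer than $\Delta$ children, and we must give $v$ a new
child along an edge of $J$. We win if $S$ reaches $n$ vertices and is induced
in $G$ throughout. A winning strategy embeds every tree with at most $n$
vertices and maximum degree at most $\Delta$: root it anywhere, and let the
adversary reveal each vertex after its parent.

\subsection*{The Potential}
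The quantity $2|W|-e(W)$ detects inducedness. At $W=V(S)$ it equals $|S|+1$ if
$S$ is induced, and it is smaller otherwise. We shall insist that it is at
least $|S|+1$ on \emph{every} small set containing $S$. A new leaf raises this
target by only one, so it suffices to place the leaf outside all the sets where
equality holds. By submodularity there is a single largest such set. To stop
this set from containing all neighbours of $v$, we charge each set one unit for
every child still owed to a vertex whose whole neighbourhood it contains.

The scheme of maintaining a submodular inequality and merging its tight sets,
with a term that counts the children still owed, is due to Friedman and
Pippenger \cite{FP}. Functions of the form $\alpha|W|-e(W)$ are also familiar,
from Nash-Williams' arboricity theorem \cite{NW} and the potential method of
Kostochka and Yancey \cite{KY}. The requirement that such a function should not
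drop on supersets is Hrushovski's notion of self-sufficiency \cite{Hru}. Our
contribution is to combine the two ideas in Definitions~\ref{def:potential}
and~\ref{def:good}.

\subsection{Formal Machinery}\label{sec:machinery}
Call a set of vertices \emph{small} if it has at most $8n$ elements. In this
subsection we assume that $J$ has minimum degree at least $12\Delta$, and that
$e(W)\leq 3|W|/2$ for every small $W$.

\begin{definition}\label{def:potential}
The \emph{interior} of $W\subset V(G)$ is $W^\circ=\{x: N_J[x]\subset W\}$. A
\emph{potential} is a function of the form
\[
f(W)=2|W|-e(W)-\sum_{x\in W^\circ}w(x),
\]
where the \emph{weights} $w(x)$, for $x\in V(G)$, lie in
$\{0,1,\dots,\Delta\}$.
\end{definition}

\begin{proposition}\label{prop:sub}
Every potential $f$ is submodular, that is,
$f(A\cup B)+f(A\cap B)\leq f(A)+f(B)$ for all $A,B\subset V(G)$.
\end{proposition}
\begin{proof}
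The term $2|W|$ contributes equally to both sides. From it we subtract a
non-negative combination of functions $W\mapsto\ind[Q\subset W]$, where $Q$ is
an edge of $G$ or a set $N_J[x]$. Each of these satisfies
\[
\ind[Q\subset A\cup B]+\ind[Q\subset A\cap B]
\geq\ind[Q\subset A]+\ind[Q\subset B].\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
Every potential $f$ satisfies $f(W)\geq|W|/4$ for all small $W$. In particular,
if $A$ and $B$ are small and $f(A),f(B)\leq n$, then $A\cup B$ is small.
\end{proposition}
\begin{proof}
Each vertex of $W^\circ$ has at least $12\Delta$ neighbours in $W$, so
$12\Delta|W^\circ|\leq 2e(W)\leq3|W|$. Hence
$f(W)\geq 2|W|-3|W|/2-|W|/4=|W|/4$. For the second statement, this gives
$|A|,|B|\leq4n$.
\end{proof}

\begin{definition}\label{def:good}
Let $S\subset J$ be a rooted tree with $|S|\leq n$ in which every vertex has at
most $\Delta$ children. Let $f_S$ be the potential in which the weight of $x$
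is $\Delta$ minus the number of children of $x$ in $S$ (so vertices outside $S$
have weight $\Delta$). We call $S$ \emph{good} if
\[
f_S(W)>|S|\qquad\text{for every small }W\supset V(S).
\]
\end{definition}

\begin{proposition}\label{prop:induced}
Every good tree $S$ is induced in $G$.
\end{proposition}
\begin{proof}
We have $|S|<f_S(V(S))\leq2|S|-e(V(S))$. So $V(S)$ spans at most $|S|-1$ edges
of $G$, and these must be the edges of $S$.
\end{proof}

\begin{proposition}\label{prop:root}
Every one-vertex tree $S$ is good.
\end{proposition}
\begin{proof}
Let $W$ be small and non-empty. If $|W|\geq5$, then $f_S(W)>1$ by
Proposition~\ref{prop:lower}. If $|W|\leq4$, then $W^\circ=\emptyset$ and
$f_S(W)\geq2|W|-\binom{|W|}{2}\geq2$.
\end{proof}

It remains to show that a good tree can always be extended.

\begin{lemma}\label{lem:extend}
Let $S$ be a good tree with $|S|<n$, and let $v\in V(S)$ have fewer than
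$\Delta$ children. Then $v$ has a $J$-neighbour $u\notin V(S)$ such that adding
$u$ as a child of $v$ produces a good tree.
\end{lemma}
\begin{proof}
Put $k=|S|+1$, and let $g$ be the potential obtained from $f_S$ by lowering the
weight of $v$ by one. Since $S$ is good and potentials are integer valued,
\begin{equation}\label{eq:floor}
g(W)=f_S(W)+\ind[v\in W^\circ]\geq k+\ind[v\in W^\circ]
\quad\text{for all small }W\supset V(S).
\end{equation}
Call $W$ \emph{tight} if it is small, contains $V(S)$, and has $g(W)\leq k$.
The set $V(S)$ is tight, because $g(V(S))\leq2|S|-(|S|-1)=k$. If $A$ and $B$
are tight, then $A\cup B$ is small by Proposition~\ref{prop:lower}, while
Proposition~\ref{prop:sub} and \eqref{eq:floor} give
\[
g(A\cup B)\leq g(A)+g(B)-g(A\cap B)\leq k+k-k=k.
\]
So $A\cup B$ is tight. Therefore the union $M$ of all tight sets is tight.

By \eqref{eq:floor} we have $v\notin M^\circ$, so $v$ has a $J$-neighbour
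$u\notin M$. Let $S'$ be $S$ with $u$ added as a child of $v$. Then $|S'|=k$
and $f_{S'}=g$. A small set $W\supset V(S')$ contains $u$, so it is not tight,
which means that $f_{S'}(W)>k$. Thus $S'$ is good.
\end{proof}

We can now prove Theorem~\ref{thm:main} in the following stronger form. It also
contains the two-graph version of Theorem~\ref{thm:GH} that is used for the
Ramsey applications in \cite{GH}.

\begin{theorem}\label{thm:game}
Suppose that no subgraph of $G$ with at most $8n$ vertices has average degree
above $3$, and let $J\subset G$ be a spanning subgraph of minimum degree at
least $12\Delta$. Then we can win the game from any root. In particular, every
tree with at most $n$ vertices and maximum degree at most $\Delta$ has a copy
in $J$ that is induced in $G$.
\end{theorem}
\begin{proof}
The root is good by Proposition~\ref{prop:root}. Lemma~\ref{lem:extend} lets us
answer each request with a good tree, and each of these trees is induced in $G$
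by Proposition~\ref{prop:induced}.
\end{proof}

\section{Induced trees in denser graphs}
We prove Theorem~\ref{thm:four} for a pair $J\subset G$ as above, with the
minimum degree condition imposed on $J$.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Now call a set small if it has at most $8n/\eps$ elements. For small $W$ we
have $(16\Delta/\eps)|W^\circ|\leq2e(W)\leq(4-\eps)|W|$, so every potential $f$
satisfies
\begin{equation}\label{eq:eps}
f(W)\geq 2|W|-(2-\eps/2)|W|-\eps|W|/4=\eps|W|/4.
\end{equation}
Hence the second statement of Proposition~\ref{prop:lower} still holds.
Proposition~\ref{prop:sub}, Proposition~\ref{prop:induced} and
Lemma~\ref{lem:extend} use nothing else about $G$ and $J$, so we only have to
find one good root.

Let $h$ be the potential with all weights equal to $\Delta$. By \eqref{eq:eps},
$h\geq1$ on non-empty small sets. Call a small set $W$ \emph{bad} if $h(W)=1$.
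Bad sets have at most $4/\eps$ elements, and any vertex lying in no bad set is
a good root. We may therefore assume that bad sets exist, and let $A$ be a
largest one. Since $|A|$ is less than the minimum degree, some $r\notin A$ has
a neighbour in $A$.

Suppose that $r$ lies in a bad set $B$. Then $A\cup B$ is small, and
$h(A\cup B)\leq h(A)+h(B)-1=1$. Indeed, if $A$ meets $B$ this is submodularity,
and otherwise it holds because an edge joins $A$ to $B$ and
$(A\cup B)^\circ\supset A^\circ\cup B^\circ$. So $A\cup B$ is a bad set larger
than $A$, a contradiction. Thus $r$ is a good root.
\end{proof}

\section{A polynomial time algorithm}
Here we use one outside result \cite{Schrijver}: a submodular function on the
subsets of a finite set, given by an evaluation oracle, can be minimised
deterministically in strongly polynomial time. The obstacle to applying it is
that tight sets are subject to a size constraint. We remove the constraint by
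trapping them in a sparse set, found by a greedy closure similar in spirit to
the critical sets of \cite{ABCRSS,GH}. Again we allow a pair $J\subset G$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The hypotheses of Theorem~\ref{thm:game} hold, so it is enough to compute the
set $M$ in the proof of Lemma~\ref{lem:extend}, whose notation we keep. Start
with $Z=V(S)$ and apply the following rules until neither is possible.
\begin{enumerate}
\item If a set $X$ of at most three vertices outside $Z$ has
$e(X)+e(X,Z)>|X|$, add $X$ to $Z$.
\item If a vertex of $Z$ has at least one and at most $20\Delta$ $J$-neighbours
outside $Z$, add them all to $Z$.
\end{enumerate}

\begin{claim}
We have $|Z|\leq20n$ throughout.
\end{claim}
\begin{proof}
Otherwise consider the first moment at which $|Z|>20n$. Then
$|Z|\leq20(n+\Delta)$, so $e(Z)\leq1.2|Z|$. Rule (1) brings at least $4/3$ new
edges per new vertex, so it has added at most $0.9|Z|$ vertices. Each use of
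rule (2) enlarges $Z^\circ$, and $1000\Delta|Z^\circ|\leq2.4|Z|$, so rule (2)
has added at most $20\Delta|Z^\circ|<0.05|Z|$ vertices. This leaves
$|S|>0.05|Z|>n$, a contradiction.
\end{proof}

\begin{claim}
The final set $Z$ contains $M$.
\end{claim}
\begin{proof}
Suppose that $X=M\setminus Z$ is non-empty, and let $B$ be the set of vertices
of $X$ with a neighbour in $Z$. Since rule (1) does not apply, each vertex of
$B$ has exactly one neighbour in $Z$, and no two vertices of $B$ are adjacent
or have a common neighbour in $X$. So if $X_1$ is the set of non-isolated
vertices of $G[X]$, then $|B\cap X_1|\leq|X_1|/2$. As $X_1$ is small,
\[
e(X)+e(X,Z)=e(X_1)+|B|\leq1.2|X_1|+0.5|X_1|+|X\setminus X_1|\leq1.7|X|.
\]
Let $Y=(Z\cup X)^\circ\setminus Z^\circ$. Every $y\in Y$ has more than
$20\Delta$ neighbours in $X$. For $y\in Z$ this is because rule (2) does not
apply, and for $y\in X$ it is because $y$ has at most one neighbour in $Z$.
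Hence $20\Delta|Y|\leq2e(X)+e(X,Z)\leq3.4|X|$, and
\[
g(Z\cup M)-g(Z)\geq2|X|-1.7|X|-0.17|X|>0.
\]
Submodularity now gives $g(Z\cap M)<g(M)\leq k$, contrary to \eqref{eq:floor}.
\end{proof}

Every $W\subset Z$ has $e(W)\leq1.2|W|$, so the proof of
Proposition~\ref{prop:lower} gives $g(W)\geq|W|/4$. In particular, $W$ is
automatically small if $g(W)\leq k$. It follows that a vertex $z\in Z$ lies in
$M$ if and only if
\[
\min\{g(W): V(S)\cup\{z\}\subset W\subset Z\}\leq k.
\]
This is an unconstrained submodular minimisation over the subsets of
$Z\setminus(V(S)\cup\{z\})$. Both $Z$ and $M$ can thus be computed in
polynomial time.
\end{proof}

\section{Concluding remarks}
We close with one limitation of the potential and one further property of it.

\subsection{Tightening Theorem~\ref{thm:main}}
Our invariant cannot handle average degree $4$. To see this we borrow the
blow-up example of \cite{GH}. Take a graph $H$ of large minimum degree and very
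large girth, and form $G$ by replacing its vertices with independent pairs and
its edges with copies of $K_{2,2}$. All small subgraphs of $G$ have average
degree below $4$. However, any tree $S\subset G$ lies in the blow-up $W$ of a
subtree of $H$ with $t\leq|S|$ vertices, and $f_S(W)\leq4t-4(t-1)=4$. So no
tree on four or more vertices is good. This obstructs only the method, since
$G$ contains $H$ as an induced subgraph. The following form of a question from
\cite{GH} remains.

\begin{problem}
Given $a\geq4$, is there $C=C(a)$ such that Theorem~\ref{thm:main} holds with
$12\Delta$, $8n$ and $3$ replaced by $C\Delta$, $Cn$ and $a$?
\end{problem}

\subsection{Rolling backwards}
Johannsen observed that the Friedman--Pippenger invariant survives the removal
of leaves, and this is the basis of the roll-back technique (see \cite{DKN}).
Our invariant behaves in the same way.

\begin{proposition}
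In the setting of Section~\ref{sec:machinery}, let $S$ be good and let $u$ be a
childless vertex of $S$ with parent $v$. Then $S'=S-u$ is good.
\end{proposition}
\begin{proof}
Let $W\supset V(S')$ be small, and note that
$f_{S'}(W)=f_S(W)-\ind[v\in W^\circ]$. If $u\in W$, this exceeds $|S|-1$. If
$u\notin W$ and $|W|<8n$, then $v\notin W^\circ$, and the edge $uv$ gives
$f_{S'}(W)=f_S(W)\geq f_S(W\cup\{u\})-1>|S|-1$. Finally, if $|W|=8n$, then
$f_{S'}(W)\geq2n$ by Proposition~\ref{prop:lower}.
\end{proof}

The adversary may therefore delete childless non-root vertices as often as it
likes, and we can play for ever, provided the tree never exceeds $n$ vertices.

\end{document}
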